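\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rmk}[equation]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\sg}{\boldsymbol{\varepsilon}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\title{Weak solutions of the Navier--Stokes equations\\ with a local Coulomb friction law}
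\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the existence of weak solutions of the incompressible Navier--Stokes equations in two and
three dimensions under a stick--slip boundary condition whose threshold depends pointwise on the
unknown normal stress. The normal stress is not regularized and the data are arbitrarily large.
The steady problem is solved for every friction coefficient. The unsteady problem is solved
globally in time for all friction coefficients below the reciprocal of a Rellich constant of the
domain; this bound is $1$ for a disc and $1/\sqrt2$ for a ball. The proofs rest on an estimate of
the normal stress by half a time derivative of the slip velocity, and on a compactness principle
of pseudo-monotone type for this derivative.

\medskip
\noindent\textbf{Keywords} Navier--Stokes equations $\cdot$ Coulomb friction $\cdot$ Threshold slip
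$\cdot$ Normal stress $\cdot$ Existence of weak solutions

\noindent\textbf{Mathematics Subject Classification} 35Q30, 76D03, 35K86, 74M10
\end{abstract}

\section{Introduction}

Let $\Omega\subseteq\R^d$, $d\in\{2,3\}$, be a bounded domain with $C^\infty$ boundary $\Gamma$ and
outer unit normal $n$. For $0<T<\infty$ put $I:=(0,T)$, $Q_T:=I\times\Omega$ and
$\Gamma_T:=I\times\Gamma$. We study the system
\begin{equation}\label{eq:model}
\begin{aligned}
\partial_tu+u\cdot\nabla u-\dv\mathbf T&=f,&\dv u&=0&&\text{in }Q_T,\\
\mathbf Tn&=-Nn-s,&u\cdot n=s\cdot n&=0&&\text{on }\Gamma_T,\\
u(0)&=u_0&&&&\text{in }\Omega,
\end{aligned}
\end{equation}
together with the friction law
\begin{equation}\label{eq:law}
|s|\le g(\cdot,\cdot,N),\qquad s\cdot u=g(\cdot,\cdot,N)\,|u|\qquad\text{on }\Gamma_T.
\end{equation}
Here $u$ is the velocity, $\sg(u):=\frac12(\nabla u+\nabla u^\top)$, and
$\mathbf T:=2\sg(u)-\pi\mathbf I$ is the Cauchy stress. The unknowns $N$ and $s$ are the compressive
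normal stress and the shear stress at the wall. By \eqref{eq:law}, the fluid adheres where $|s|$ is
below the threshold, and friction opposes the motion where it slips. We assume:
\begin{description}
\item[(G.1)] $g:\Gamma_T\times\R\to[0,\infty)$ is a Carath\'eodory function and
$g_0:=g(\cdot,\cdot,0)\in L^2(\Gamma_T)$.
\item[(G.2)] $|g(t,x,r)-g(t,x,r')|\le\F\,|r-r'|$ for all $r,r'\in\R$ and a.e.\ $(t,x)\in\Gamma_T$.
\end{description}
We call $\F\ge0$ the friction coefficient and abbreviate $g(N):=g(\cdot,\cdot,N)$. In a closed
container the level of the pressure has to be prescribed. We require $\int_\Gamma N(t)=0$, since any
other mean value $P(t)$ can be put into $g$. Coulomb's law then corresponds to
$g(t,x,r)=\F\,(P(t)+r)_+$ or to $g(t,x,r)=\F\,|P(t)+r|$.

Wall laws that depend on the normal stress are used for the slip of polymer melts (cf.~\cite{RR99})
and for the basal friction of geophysical flows. For elastic solids, the existence problem for
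Coulomb's law goes back to Duvaut and Lions \cite{DL76}. It was solved for small friction
coefficients in \cite{NJH80}, see also \cite{EJK05}, and pseudo-monotone operators were used in
\cite{BI23} to treat large coefficients in the plane.

For fluids, threshold slip was introduced by Fujita \cite{Fuj94}. Its theory is well developed when
the threshold is a given function (Tresca's law), see e.g.\ \cite{Kas13,BST17}, or a function of the
slip velocity \cite{HS15}. The existence results known to us for a threshold depending on $N$
replace $g(N)$ by a non-local expression. Consiglieri \cite{Con03} treats steady flows with a
mollified normal stress. Boukrouche and Paoli \cite{BP16} treat the unsteady Stokes system with a
normal stress that is averaged in space and time. The local law \eqref{eq:law} is studied by
Haslinger, Ku\v cera and \v S\'atek \cite{HKS19}, who prove existence for discretized steady Stokes
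systems. We know of no existence theorem for the continuous problem with the local law, even for the
steady Stokes system.

There are two obstacles. First, the energy estimate gives $N$ only as a distribution, so that $g(N)$
has no meaning. Second, $N$ is of the same differential order as $s$. The dependence on $N$ is
therefore not a compact perturbation of Tresca's law, while the passage to the limit in $g(N)$
requires strong convergence. The purpose of this paper is to overcome both obstacles. Let $K_\Omega$
be the best constant in the Rellich inequality
\begin{equation}\label{eq:rellich}
\|\nabla_\Gamma\phi\|_{L^2(\Gamma)}\le K_\Omega\|\partial_n\phi\|_{L^2(\Gamma)}
\qquad\text{for all harmonic }\phi\in C^\infty(\overline\Omega).
\end{equation}
We prove the following, for data of arbitrary size.
\begin{itemize}
\item The steady problem has a weak solution for \emph{every} $\F$, provided that $\Omega$ is not
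rotationally symmetric (Theorem~\ref{thm:steady}). This proviso is needed already for Tresca's law.
\item The unsteady problem \eqref{eq:model}, \eqref{eq:law} has a global weak solution satisfying the
energy inequality whenever $\F K_\Omega<1$ (Theorem~\ref{thm:main}). The stresses $s$ and $N$ are
integrable functions and \eqref{eq:law} holds almost everywhere.
\end{itemize}
We do not settle the unsteady problem for $\F K_\Omega\ge1$.

The first ingredient is a cancellation. It is classical that a static tangential load on an
incompressible half-space causes no normal displacement of its surface (cf.~\cite{Joh85}). Inertia
destroys this decoupling, but we show that only a time derivative is lost: up to terms of lower
order, $N$ is bounded in $L^2$ by $K_\Omega\|\partial_t^{1/2}u\|_{L^2(\Gamma_T)}$. The second
ingredient is that $\partial_t^{1/2}$ is a positive superposition of differences, and that
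\eqref{eq:law} gives a sign to each of them. This is related to the shifting technique of
\cite{NJH80,EJK05}. We shift in time only, and we obtain compactness from lower semi-continuity
instead of higher regularity. The resulting estimates are critical for the convective term if $d=3$.
We therefore apply them on epochs of regularity, in the spirit of \cite{Ler34,FGT81}. These are
found by means of Fatou's lemma and subsequences that depend on the time slice, as in the
Hirano--Landes approach (cf.~\cite{Hir89} and \cite[Sec.~7]{Kal20}).

\medskip
\textbf{Plan of the paper:} Section~\ref{sec:2} fixes the notation and the notion of solution.
Section~\ref{sec:3} estimates the normal stress for the Stokes resolvent problem, and
Section~\ref{sec:4} transfers the estimates to the unsteady Stokes problem. Section~\ref{sec:5}
contains the compactness principle. The existence theorems are proved in Section~\ref{sec:6} and
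specialized to Coulomb's law in Section~\ref{sec:7}.

\section{Preliminaries}\label{sec:2}

\subsection{Basic notation}

We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ pairing and norm on $\Omega$, and add a
subscript for other sets. Spaces are complexified when a complex parameter occurs; all pairings
then remain \emph{bilinear}. Let
\[
H:=\{v\in L^2(\Omega)^d\mid\dv v=0,\ v\cdot n=0\},\qquad V:=H\cap H^1(\Omega)^d,\qquad
X:=H^{1/2}(\Omega)^d,
\]
and let $L^2_\tau$, $H^{1/2}_\tau$ be the spaces of tangential fields on $\Gamma$. Since
$X\hookrightarrow L^3(\Omega)^d$, we have $L^{3/2}(\Omega)^d\hookrightarrow X^*$. For
$\lambda\in\mathbb C$ put
\[
\fa_\lambda(v,w):=\lambda(v,w)+2(\sg(v),\sg(w)),\qquad
\|v\|_\lambda^2:=|\lambda|\|v\|^2+\|v\|_{H^1}^2 .
\]
The multiplicative trace and interpolation inequalities give
\begin{equation}\label{eq:trace}
\|v\|_\Gamma+\|v\|_X\le c\,|\lambda|^{-1/4}\|v\|_\lambda\qquad(v\in H^1(\Omega)^d,\ \lambda\neq0).
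\end{equation}
By Korn's inequality, the form $\fa_1$ on $V$ defines a self-adjoint operator $A\ge1$ in $H$ with
compact inverse, and $\|v\|_V:=\|A^{1/2}v\|$ is equivalent to the $H^1$ norm. The projections $P_m$
onto the first $m$ eigenfunctions of $A$ are contractions in $H$ and in $V$. The Helmholtz projection
maps $L^2(\Omega)^d$ to $H$ and $H^1(\Omega)^d$ to $V$, hence $X$ to $D(A^{1/4})$. Together with
Sobolev's inequality, this gives
\begin{equation}\label{eq:Xstar}
\|v\|_{X^*}\le c\|A^{-1/4}v\|\quad(v\in H),\qquad
\|w\cdot\nabla v\|_{L^{3/2}}\le c\|w\|_V\|v\|_V\quad(v,w\in V).
\end{equation}
For vector fields $s,a$ and a scalar field $G$, the notation $s\in G\,\partial|a|$ means that
$|s|\le G$ and $s\cdot a=G|a|$ almost everywhere. This relation is preserved if $a$ converges
strongly and $s,G$ converge weakly in $L^2$. The same limit relation results from the
approximations
\begin{equation}\label{eq:smooth}
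s_j=G_j\,a_j\,(|a_j|^2+j^{-2})^{-1/2},
\end{equation}
because they satisfy $|s_j|\le G_j$ and $s_j\cdot a_j\ge G_j(|a_j|-1/j)$.

\subsection{Harmonic functions and the normal stress}

For $\mu\in H^{1/2}(\Gamma)$ with mean value zero, let $\phi_\mu\in H^2(\Omega)$ be the harmonic
function with $\partial_n\phi_\mu=\mu$ and $\int_\Gamma\phi_\mu=0$. The Dirichlet-to-Neumann map of
$\Omega$ differs from $(-\Delta_\Gamma)^{1/2}$ by a pseudodifferential operator of order zero
(cf.~\cite[Ch.~7, \S11]{Tay96}). By this fact and elliptic regularity, $K_\Omega<\infty$ and
\begin{equation}\label{eq:dtn}
\|\nabla\phi_\mu\|_X+\|\mu-(-\Delta_\Gamma)^{1/2}\phi_\mu\|_{H^1(\Gamma)}\le c\|\mu\|_\Gamma .
\end{equation}

\begin{defn}[Normal stress]\label{def:N}
For $v\in V$, $s\in L^2_\tau$ and $h\in X^*$, let $\cN(v,s,h)\in H^{-1/2}(\Gamma)$ be the functional
that vanishes on constants and, for $\mu$ with mean value zero, is given by
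\[
\langle\cN(v,s,h),\mu\rangle:=\langle h,\nabla\phi_\mu\rangle-(s,\nabla_\Gamma\phi_\mu)_\Gamma
-2(\sg(v),\nabla^2\phi_\mu).
\]
\end{defn}

The mapping $\cN$ is linear and continuous. Since $H$ is orthogonal to gradients, $\cN$ does not
change if an element of $H$ is added to $h$.

\subsection{Weak solutions}

\begin{defn}\label{def:weak}
Let $u_0\in H$ and $f\in L^2(I,L^{3/2}(\Omega)^d)$. A \textbf{weak solution} of \eqref{eq:model},
\eqref{eq:law} is a triple
\[
u\in C_w(\overline I,H)\cap L^2(I,V),\qquad s\in L^1(I,L^2_\tau),\qquad N\in L^1(I,L^2(\Gamma)),
\]
such that $u(0)=u_0$, $\int_\Gamma N=0$, $s\in g(N)\,\partial|u|$ on $\Gamma_T$, and
\begin{equation}\label{eq:weak}
\frac{d}{dt}(u,\varphi)+2(\sg(u),\sg(\varphi))+(u\cdot\nabla u,\varphi)+(s+Nn,\varphi)_\Gamma=(f,\varphi)
\qquad\text{in }\mathcal D'(I)
\end{equation}
for every solenoidal $\varphi\in H^1(\Omega)^d$. For time-independent $f$ and $g$, a \textbf{steady
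weak solution} is a time-independent triple with these properties, without an initial condition.
\end{defn}

No boundary condition is imposed on $\varphi$, so \eqref{eq:weak} identifies $-s-Nn$ as the full
traction. Every solenoidal $\varphi\in H^1(\Omega)^d$ is the sum of an element of $V$ and of
$\nabla\phi_\mu$ with $\mu=\varphi\cdot n$. Hence \eqref{eq:weak} holds for all such $\varphi$ if and
only if it holds for all $\varphi\in V$ and
\begin{equation}\label{eq:Nid}
N=\cN(u,s,f-u\cdot\nabla u)\qquad\text{a.e.\ in }I.
\end{equation}

\section{Hidden regularity of the normal stress}\label{sec:3}

In this section $\re\lambda\ge1$, square roots are principal, and constants depend only on $\Omega$.

\begin{prop}\label{prop:res}
There are linear operators $\cM_\lambda:V\times X^*\to L^2(\Gamma)$, real for real $\lambda$, with
\begin{equation}\label{eq:resN}
\|\cM_\lambda(v,h)\|_\Gamma\le K_\Omega|\lambda|^{1/2}\|v\|_\Gamma+c\,(\|h\|_{X^*}+\|v\|_\lambda)
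\end{equation}
and with the following property. If $v\in V$, $s\in L^2_\tau$ and $h\in X^*$ satisfy
\begin{equation}\label{eq:res}
\fa_\lambda(v,\varphi)+(s,\varphi)_\Gamma=\langle h,\varphi\rangle\qquad\text{for all }\varphi\in V,
\end{equation}
then $\cN(v,s,h)=\cM_\lambda(v,h)$. Moreover, $E:=-\re\big(s,\overline{\sqrt\lambda\,v}\big)_\Gamma$
then satisfies
\begin{align}
|\lambda|\|v\|_\Gamma^2&\le E+c\,(\|h\|_{X^*}+\|v\|_\lambda)\,|\lambda|^{1/2}\|v\|_\Gamma,\label{eq:resb}\\
c^{-1}|\lambda|^{1/2}\|v\|_\lambda^2&\le E+c\,\|h\|_{X^*}^2.\label{eq:resc}
\end{align}
\end{prop}

The proof uses an approximate solution of the resolvent problem with prescribed slip. By the Hodge
decomposition, $L^2_\tau$ has a real orthonormal basis $(b_j)$ of eigenfields of the Hodge Laplacian
of $\Gamma$, with eigenvalues $k_j^2$, $k_j\ge0$, such that each $b_j$ is of one of two types:
\begin{itemize}
\item[(a)] $\dv_\Gamma b_j=0$. In this case we put $\kappa_j:=0$.
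\item[(b)] $b_j=\nabla_\Gamma\psi_j$ with $-\Delta_\Gamma\psi_j=k_j^2\psi_j$. In this case we put
$\kappa_j:=k_j$.
\end{itemize}
The $k_j$ of type (b) are bounded away from zero. The numbers $q_j:=\sqrt{\lambda+k_j^2}$ satisfy
\begin{equation}\label{eq:q}
\re q_j\ge\max\{k_j,|q_j|/2\},\quad|q_j|\ge|\lambda|^{1/2},\quad|q_j-k_j|\le|\lambda|^{1/2},\quad
\re\big(q_j\overline{\sqrt\lambda}\big)\ge|\lambda|.
\end{equation}
The third inequality follows from $(q_j-k_j)(q_j+k_j)=\lambda$. The fourth holds because
$q_j/\sqrt\lambda$ has positive real part and its square $1+k_j^2/\lambda$ has real part at least
$1$. We define $S_\lambda:H^{1/2}_\tau\to(H^{1/2}_\tau)^*$ by $S_\lambda b_j:=(q_j+\kappa_j)b_j$.

\begin{lem}\label{lem:ext}
There is a bounded linear operator $Z_\lambda:H^{1/2}_\tau\to V$ such that, for all
$b\in H^{1/2}_\tau$ and $v\in V$, we have $Z_\lambda b=b$ on $\Gamma$ and
\begin{equation}\label{eq:ext}
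\|Z_\lambda b\|_X\le c\|b\|_\Gamma,\qquad
|\fa_\lambda(v,Z_\lambda b)-\langle S_\lambda b,v\rangle|\le c\|v\|_\lambda\|b\|_\Gamma .
\end{equation}
\end{lem}

\begin{proof}
By density, it suffices to treat finite sums $b=\sum_j\beta_jb_j$.

\textbf{Step 1: The half-cylinder.} Equip $\cC:=\Gamma\times(0,\infty)$, with points $(y,z)$, with the
product metric. Put $Y:=\sum_j\beta_jY_j$, where $Y_j:=e^{-q_jz}b_j$ for type (a), and
\[
Y_j:=\theta_j'(z)\nabla_\Gamma\psi_j+k_j^2\theta_j(z)\psi_j\,e_z,\qquad
\theta_j(z):=\frac{e^{-k_jz}-e^{-q_jz}}{q_j-k_j}=\int_0^ze^{-k_j(z-r)-q_jr}\,dr
\]
for type (b). Each $Y_j$ is solenoidal and equals $b_j$ at $z=0$. We have
\begin{equation}\label{eq:theta}
\theta_j'=e^{-q_jz}-k_j\theta_j,\qquad\theta_j''-k_j^2\theta_j=-(q_j+k_j)e^{-q_jz}.
\end{equation}
The part of $Y_j$ containing $e^{-k_jz}$ is the gradient of a harmonic function. The part containing
$e^{-q_jz}$ is solenoidal and is annihilated by $\lambda$ plus the non-negative Hodge Laplacian of
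$\cC$. If $Y_j$ is regarded as a $1$-form, then by \eqref{eq:theta} the contraction of $dY_j$ with the
outer normal $-e_z$ equals $(q_j+\kappa_j)b_j$ at $z=0$. Integration by parts therefore gives
\begin{equation}\label{eq:cyl}
\lambda(w,Y)_\cC+(\curl w,\curl Y)_\cC=(S_\lambda b,w)_\Gamma
\end{equation}
for all solenoidal fields $w\in H^1(\cC)$ that are tangential at $z=0$.

Next, $|\theta_j|\le4|q_j|^{-1}e^{-k_jz/2}$. This follows from the quotient if $|q_j|\ge2k_j$, and from
$|\theta_j|\le ze^{-k_jz}$ otherwise. With \eqref{eq:theta} we obtain, for both types,
\begin{align*}
\|Y_j(\cdot,z)\|_\Gamma&\le c\big(e^{-|q_j|z/2}+\kappa_j|q_j|^{-1}e^{-k_jz/2}\big),\\
\|\partial_zY_j(\cdot,z)\|_\Gamma+(1+k_j)\|Y_j(\cdot,z)\|_\Gamma
&\le c\big(|q_j|e^{-|q_j|z/2}+\kappa_j^2|q_j|^{-1}e^{-k_jz/2}\big).
\end{align*}
On each slice $\Gamma\times\{z\}$, the tangential and the normal part of $Y$ are given by orthogonal
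eigenfunction expansions. Thus we may square, sum over $j$ and integrate in $z$, which yields
\begin{gather}
\|Y\|_\cC^2\le c\sum_j|q_j|^{-1}|\beta_j|^2,\qquad
\|Y\|_{H^1(\cC)}^2\le c\sum_j|q_j||\beta_j|^2,\label{eq:Y1}\\
\|Y\|_\cC+\|z\nabla Y\|_\cC+|\lambda|^{1/2}\|zY\|_\cC\le c\|b\|_\Gamma.\label{eq:Y2}
\end{gather}

\textbf{Step 2: Transfer to $\Omega$.} Fix $\delta>0$ such that $\Phi(y,z):=y-zn(y)$ is a
diffeomorphism of $\Gamma\times[0,2\delta]$ onto a collar of $\Gamma$. The Piola transform
$\mathcal Pv:=|\det D\Phi|\,(D\Phi)^{-1}v\circ\Phi$ preserves solenoidality and does not change
tangential fields at $z=0$.

A solenoidal field $v$ on the collar that is tangential on $\Gamma$ has no flux through the
components of the level sets of $z$. Multiply it by a cut-off function of $z$, and correct the
divergence by the Bogovski\u\i\ operator on each component of the strip $\{\delta<z<2\delta\}$
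(cf.~\cite[Sec.~III.3]{Gal11}). This gives a field $\mathcal Tv\in V$ that equals $v$ for $z<\delta$
and vanishes outside the collar. Its $L^2$ and $H^1$ norms on the strip are bounded by the respective
norms of $v$ on the strip.

We set $Z:=Z_\lambda b:=\mathcal T\mathcal P^{-1}Y$. The two bounds \eqref{eq:Y1} carry over to $Z$,
and interpolation between them gives $\|Z\|_X\le c\|b\|_\Gamma$.

\textbf{Step 3: The error.} Let $v\in V$, and let $w:=\mathcal P\mathcal Tv$, extended by zero to
$\cC$. Since $v,Z\in V$,
\[
2(\sg(v),\sg(Z))=(\curl v,\curl Z)-2(v\cdot\nabla_\Gamma n,b)_\Gamma,
\]
and the last term is bounded by $c\|v\|_\lambda\|b\|_\Gamma$. It remains to compare
$\lambda(v,Z)+(\curl v,\curl Z)$ with the left-hand side of \eqref{eq:cyl}.

In both expressions, the integrals over the complement of $\{z<\delta\}$ are bounded by
$c\|v\|_\lambda\|b\|_\Gamma$, owing to \eqref{eq:Y2}. On $\{z<\delta\}$ we use that $D\Phi$ is an
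isometry at $z=0$. In the variables $(y,z)$, the difference of the two integrands is therefore
\[
\lambda z\,B_1(w,Y)+z\,B_2(\nabla w,\nabla Y)+B_3(\nabla w,Y)+B_4(w,Y)+B_5(w,\nabla Y),
\]
where the bilinear forms $B_i$ have smooth coefficients independent of $\lambda$. By \eqref{eq:Y2},
the integrals of the first four terms are bounded by $c\|v\|_\lambda\|b\|_\Gamma$. In the fifth term we
integrate by parts. This produces terms like the third and fourth, and boundary integrals at $z=0$ and
$z=\delta$. These are bounded by $c\|v\|_\Gamma\|b\|_\Gamma$ and by
$c\|w\|_{H^1(\cC)}\|Y\|_{H^1(\{z>\delta\})}$, respectively. A last use of \eqref{eq:Y2} proves
\eqref{eq:ext}.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:res})]
For smooth $\mu$ with mean value zero, put $b:=\nabla_\Gamma\phi_\mu=\sum_j\beta_jb_j$ and
$W_\mu:=\nabla\phi_\mu-Z_\lambda b$. Only fields of type (b) occur in this sum. Let $\cM_\lambda(v,h)$
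vanish on constants and set
\[
\langle\cM_\lambda(v,h),\mu\rangle:=\langle h,W_\mu\rangle-\fa_\lambda(v,W_\mu).
\]
Write $v_j:=(v,b_j)_\Gamma$. Since $(v,\nabla\phi_\mu)=0$ and $\phi_\mu$ is harmonic,
\[
\fa_\lambda(v,\nabla\phi_\mu)=2(v,\nabla^2\phi_\mu\,n)_\Gamma
=2(v,\nabla_\Gamma\mu)_\Gamma-2(v\cdot\nabla_\Gamma n,b)_\Gamma .
\]
By \eqref{eq:dtn}, this differs from $2\sum_jk_j\beta_jv_j$ by at most $c\|v\|_\Gamma\|\mu\|_\Gamma$.
With Lemma~\ref{lem:ext} we get
\[
\Big|\langle\cM_\lambda(v,h),\mu\rangle-\sum_j(q_j-k_j)\beta_jv_j\Big|
\le c\,(\|h\|_{X^*}+\|v\|_\lambda)\|\mu\|_\Gamma .
\]
By \eqref{eq:q} and \eqref{eq:rellich}, the sum is bounded by
$K_\Omega|\lambda|^{1/2}\|v\|_\Gamma\|\mu\|_\Gamma$. This proves \eqref{eq:resN}.

Now assume \eqref{eq:res}. The choice $\varphi=Z_\lambda b$ shows that $\cN(v,s,h)=\cM_\lambda(v,h)$.
Next, choose $\varphi=Z_\lambda b'$ with $b':=\overline{\sqrt\lambda\,v}|_\Gamma$. By \eqref{eq:q},
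\[
\re\langle S_\lambda b',v\rangle=\sum_j\re\big((q_j+\kappa_j)\overline{\sqrt\lambda}\big)|v_j|^2
\ge|\lambda|\|v\|_\Gamma^2,
\]
so \eqref{eq:ext} gives \eqref{eq:resb}. Finally, $\varphi=\overline{\sqrt\lambda\,v}$ yields
\[
\re\sqrt\lambda\,\big(|\lambda|\|v\|^2+2\|\sg(v)\|^2\big)\le E+|\lambda|^{1/2}\|h\|_{X^*}\|v\|_X .
\]
Since $\re\sqrt\lambda\ge|\lambda|^{1/2}/2$, Korn's inequality, \eqref{eq:trace} and Young's inequality
give \eqref{eq:resc}.
\end{proof}

\section{Estimates for the unsteady Stokes problem}\label{sec:4}

Let $J$ be an open interval and $\gamma\ge0$. We call
$(u,s,h)\in L^2(J,V)\times L^2(J,L^2_\tau)\times L^2(J,X^*)$ a \textbf{$\gamma$-Stokes triple} on $J$ if
\[
\frac{d}{dt}(u,\varphi)+\fa_\gamma(u,\varphi)+(s,\varphi)_\Gamma=\langle h,\varphi\rangle
\qquad\text{in }\mathcal D'(J)\text{ for all }\varphi\in V.
\]
Its normal stress is $N(t):=\cN(u(t),s(t),h(t))$. For such a triple $\partial_tu\in L^2(J,V^*)$, so
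$u$ is continuous on $\overline J$ with values in $H$.

Put $\Sigma:=\R\times\Gamma$, and let $\D:=(\gamma+\partial_t)^{1/2}$ be the Fourier multiplier in time
with symbol $\sqrt{\gamma+i\tau}$. For $\gamma>0$, $\|\D\cdot\|_\Sigma$ is an equivalent norm on
$H^{1/2}(\R,L^2(\Gamma))$.

\begin{prop}\label{prop:line}
For every $K>K_\Omega$ there are $\gamma\ge1$ and $c>0$ with the following property. Let $(u,s,h)$ be
a $\gamma$-Stokes triple on $\R$. Then $u|_\Sigma\in H^{1/2}(\R,L^2_\tau)$. If $\Theta,\epsilon\ge0$
satisfy
\begin{equation}\label{eq:hyp}
-(s,\D u)_\Sigma\le\Theta\|\D u\|_\Sigma+\epsilon^2,
\end{equation}
then
\begin{equation}\label{eq:line}
\begin{aligned}
\|N\|_\Sigma&\le K\Theta+c\,(\|h\|_{L^2(\R,X^*)}+\epsilon),\\
\|\D u\|_\Sigma+\|u\|_{L^4(\R,V)}&\le c\,(\Theta+\|h\|_{L^2(\R,X^*)}+\epsilon).
\end{aligned}
\end{equation}
In particular, \eqref{eq:line} always holds with $\Theta=\|s\|_\Sigma$ and $\epsilon=0$.
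\end{prop}

\begin{proof}
For a.e.\ $\tau\in\R$, the Fourier transforms $\hat u,\hat s,\hat h$ satisfy \eqref{eq:res} with
$\lambda=\gamma+i\tau$, and $\hat N=\cN(\hat u,\hat s,\hat h)$. Put
\[
x:=\|\D u\|_\Sigma,\qquad y^2:=\int_\R|\lambda|^{1/2}\|\hat u\|_\lambda^2\,d\tau,\qquad
r:=\|h\|_{L^2(\R,X^*)}.
\]
The constants below do not depend on $\gamma\ge1$. By \eqref{eq:trace}, $x\le cy$. By \eqref{eq:trace}
and \eqref{eq:resc}, $|\lambda|^{1/4}\|\hat u\|_\lambda\le c(\|\hat s\|_\Gamma+\|\hat h\|_{X^*})$, so $x$
and $y$ are finite. Further, $\int\|\hat u\|_\lambda^2\,d\tau\le\gamma^{-1/2}y^2$, and the integral of $E$
over $\tau$ is $-(s,\D u)_\Sigma$.

Integrating \eqref{eq:resc} and using \eqref{eq:hyp}, we get $y^2\le c(\Theta y+\epsilon^2+r^2)$, so
$y\le c(\Theta+\epsilon+r)$. Since $H^{1/4}(\R,V)\hookrightarrow L^4(\R,V)$, this is the second line of
\eqref{eq:line}. Integrating \eqref{eq:resb}, we get
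$x^2\le(\Theta+cr+c\gamma^{-1/4}y)\,x+\epsilon^2$, and hence
$x\le\Theta+\epsilon+cr+c\gamma^{-1/4}y$. Now \eqref{eq:resN} yields
\[
\|N\|_\Sigma\le K_\Omega x+cr+c\gamma^{-1/4}y\le(K_\Omega+c\gamma^{-1/4})\Theta+c\,(r+\epsilon),
\]
and it remains to choose $\gamma$ large.
\end{proof}

\begin{cor}\label{cor:ivp}
Let $K,\gamma$ be as in Proposition~\ref{prop:line} and $\omega(t):=e^{-\gamma t}$. Let $(u,s,h)$ be a
$0$-Stokes triple on $J=(t_0,t_1)\subseteq I$ with $u(t_0)\in V$, and put
$R:=\|h\|_{L^2(J,X^*)}+|J|^{1/4}\|u(t_0)\|_V$. Then, with $c$ independent of $J$,
\[
\|\omega N\|_{J\times\Gamma}\le K\|\omega s\|_{J\times\Gamma}+cR,\qquad
\|\omega u\|_{L^4(J,V)}\le c\,(\|\omega s\|_{J\times\Gamma}+R).
\]
\end{cor}

\begin{proof}
Put $u^1(t):=e^{-(t-t_0)(A+\gamma-1)}(\omega u)(t_0)$ and $u^2:=\omega u-u^1$. Then
$(u^2,\omega s,\omega h)$ is a $\gamma$-Stokes triple on $J$ with $u^2(t_0)=0$. Extend $\omega s$ and
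$\omega h$ by zero. Extend $u^2$ by zero for $t<t_0$ and by the semigroup for $t>t_1$. The result is a
$\gamma$-Stokes triple on $\R$, to which Proposition~\ref{prop:line} applies.

The normal stress belonging to $u^1$ is $\cN(u^1,0,0)=\cN(u^1,0,Au^1)$. Proposition~\ref{prop:res} with
$\lambda=1$, \eqref{eq:Xstar} and the spectral theorem give
\[
\|\cN(u^1(t),0,0)\|_\Gamma\le c\|A^{3/4}u^1(t)\|\le c\,(t-t_0)^{-1/4}\|u(t_0)\|_V,\qquad
\|u^1(t)\|_V\le\|u(t_0)\|_V .
\]
Integration over $J$ completes the proof.
\end{proof}

\section{Compactness of the normal stress}\label{sec:5}

In this section we assume (G.1), (G.2) and $\F K_\Omega<1$. We fix $K>K_\Omega$ with $\F K<1$, and
the corresponding $\gamma$ from Proposition~\ref{prop:line}. The next result covers both limit
processes of the existence proof.

\begin{prop}[Compactness principle]\label{prop:comp}
There is $\epsilon_1>0$ with the following property. Let $J\subseteq I$ be an open interval and
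$0\le\sigma_j\to0$. Let $(\Pi_j)$ be either a subsequence of $(P_m)$ or constantly equal to one $P_m$,
and let $\Pi$ be its strong limit. Let $(u_j,s_j,h_j)$ be $0$-Stokes triples on $J$ with normal
stresses $N_j$, such that:
\begin{itemize}
\item[(i)] $u_j\rightharpoonup u$ in $L^4(J,V)$, and $s_j\rightharpoonup s$, $N_j\rightharpoonup N$ in
$L^2(J\times\Gamma)$.
\item[(ii)] $h_j=f-\Pi_ju_j\cdot\nabla u_j$ with $f\in L^2(J,L^{3/2}(\Omega)^d)$.
\item[(iii)] $s_j\in G_j\,\partial|u_j|$ with $G_j(t):=g(t,\cdot,N_j(t-\sigma_j))$, for those $t\in J$
with $t-\sigma_j\in J$.
\item[(iv)] $\|\Pi_ju_j\|_{L^4(J,V)}\le\epsilon_1$ for all $j$, and $\|u\|_{L^4(J,V)}\le\epsilon_1$.
\end{itemize}
Then $u_j\to u$ in $L^2(J\times\Gamma)$, the triple $(u,s,f-\Pi u\cdot\nabla u)$ is a $0$-Stokes triple
on $J$ with normal stress $N$, and $s\in g(N)\,\partial|u|$.
\end{prop}

The essential point is the following lemma. It provides \eqref{eq:hyp} for the difference between a
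sequence and its weak limit.

\begin{lem}\label{lem:fatou}
Let $(a_j)$ be bounded in $H^{1/2}(\R,L^2_\tau)$. Suppose that $a_j\to a$, $s_j\rightharpoonup s$ and
$G_j\rightharpoonup G$ in $L^2(\Sigma)$, and that $s_j\in G_j\,\partial|a_j|$. Then, for every
$G^*\in L^2(\Sigma)$,
\[
-(s_j-s,\D(a_j-a))_\Sigma\le\|G_j-G^*\|_\Sigma\,\|\D(a_j-a)\|_\Sigma+o(1)\qquad(j\to\infty).
\]
\end{lem}

\begin{proof}
We omit the subscript $\Sigma$. Both steps use the formula
\begin{equation}\label{eq:bern}
\sqrt{\alpha+\zeta}=\sqrt\alpha+\int_0^\infty(1-e^{-\zeta r})\,\nu_\alpha(r)\,dr,\qquad
\nu_\alpha(r):=\frac{e^{-\alpha r}}{2\sqrt\pi\,r^{3/2}}\qquad(\alpha>0,\ \re\zeta\ge0).
\end{equation}

\textbf{Step 1.} Apply \eqref{eq:bern} to $|\gamma+i\tau|=\sqrt{\gamma^2+\tau^2}$. Since $e^{-r\tau^2}$ is
the symbol of the heat kernel, there is a function $\rho\ge0$ such that, for scalar or vector-valued
$\xi$,
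\[
\|\D\xi\|^2=\gamma\|\xi\|^2+\int_\R\int_\R\int_\Gamma|\xi(t,x)-\xi(t',x)|^2\rho(t-t')\,dx\,dt\,dt'.
\]
Thus $\|\D a_j\|^2-\|\D|a_j|\|^2$ is the integral of a non-negative function. In particular
$\D|a_j|$ is bounded, so $\D|a_j|\rightharpoonup\D|a|$, and likewise $\D a_j\rightharpoonup\D a$. By
Fatou's lemma,
\[
\liminf_{j\to\infty}\big(\|\D a_j\|^2-\|\D|a_j|\|^2\big)\ge\|\D a\|^2-\|\D|a|\|^2 .
\]
Expanding the squares, we conclude that
\begin{equation}\label{eq:f1}
\|\D(|a_j|-|a|)\|\le\|\D(a_j-a)\|+o(1).
\end{equation}

\textbf{Step 2.} For $\epsilon>0$ define the bounded operator
\[
\D_\epsilon\xi(t):=\sqrt\gamma\,\xi(t)+\int_\epsilon^\infty(\xi(t)-\xi(t-r))\,\nu_\gamma(r)\,dr
\]
on $L^2(\Sigma)$. By \eqref{eq:bern}, the symbol of $\D-\D_\epsilon$ is bounded by $c|\tau|^{1/2}$ and
tends to zero pointwise. Hence $\D_\epsilon\xi\to\D\xi$ in $L^2(\Sigma)$ for
$\xi\in H^{1/2}(\R,L^2(\Gamma))$. The friction law gives
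\[
s_j(t)\cdot\big(a_j(t)-a_j(t-r)\big)-G_j(t)\big(|a_j(t)|-|a_j(t-r)|\big)
=G_j(t)|a_j(t-r)|-s_j(t)\cdot a_j(t-r)\ge0 .
\]
Consequently
\[
(s_j,\D a_j)-(G_j,\D|a_j|)\ge(s_j,\D_\epsilon a_j)-(G_j,\D_\epsilon|a_j|).
\]
We let first $j\to\infty$ and then $\epsilon\to0$, and obtain
\[
\liminf_{j\to\infty}\big[(s_j,\D a_j)-(G_j,\D|a_j|)\big]\ge(s,\D a)-(G,\D|a|).
\]
In view of the weak convergences, this says that
\[
-(s_j-s,\D(a_j-a))\le-(G_j-G^*,\D(|a_j|-|a|))+o(1).
\]
The Cauchy--Schwarz inequality and \eqref{eq:f1} finish the proof.
\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:comp})]
By \eqref{eq:Xstar}, $(h_j)$ is bounded in $L^2(J,L^{3/2}(\Omega)^d)$, so $(\partial_tu_j)$ is bounded in
$L^2(J,V^*)$. The Aubin--Lions lemma and \eqref{eq:trace} give $u_j\to u$ in $L^2(J,H)$ and in
$L^2(J\times\Gamma)$. Therefore $h_j\rightharpoonup h:=f-\Pi u\cdot\nabla u$, and $(u,s,h)$ is a
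$0$-Stokes triple with normal stress $N$.

Let $0\le\eta\in C_0^\infty(J)$. Then $(\eta u_j,\eta s_j,\eta h_j+(\eta'+\gamma\eta)u_j)$ is a
$\gamma$-Stokes triple on $\R$ with normal stress $\eta N_j$, and the same holds for the limit. For
large $j$ we have $\eta s_j\in\eta G_j\,\partial|\eta u_j|$. By Proposition~\ref{prop:line},
$\eta u_j|_\Sigma$ is bounded in $H^{1/2}(\R,L^2_\tau)$. We pass to a subsequence along which
$\eta G_j$ converges weakly, and put
\[
\alpha:=\limsup_{j\to\infty}\|\eta(N_j-N)\|_\Sigma,\qquad
\beta:=\limsup_{j\to\infty}\|\eta(u_j-u)\|_{L^4(\R,V)} .
\]
Both numbers are finite. Let $\Theta_j:=\|\eta G_j-\eta g(N)\|_\Sigma$. Since translations are
continuous in $L^2$ and $\eta(\cdot+\sigma_j)\to\eta$ uniformly, (G.2) gives
$\limsup_j\Theta_j\le\F\alpha$. Moreover,
\[
h-h_j=\Pi_ju_j\cdot\nabla(u_j-u)+\Pi_j(u_j-u)\cdot\nabla u+(\Pi_j-\Pi)u\cdot\nabla u,
\]
so \eqref{eq:Xstar} and (iv) give $\limsup_j\|\eta(h_j-h)\|_{L^2(\R,X^*)}\le c\epsilon_1\beta$.

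By Lemma~\ref{lem:fatou} with $G^*=\eta g(N)$, the difference between the $j$-th localized triple and
its limit satisfies \eqref{eq:hyp} with $\Theta=\Theta_j$ and $\epsilon=o(1)$. Hence \eqref{eq:line}
yields
\[
\alpha\le K\F\alpha+c\epsilon_1\beta,\qquad\beta\le c\,(\F\alpha+\epsilon_1\beta),
\]
where $c$ does not depend on $J$ or $\eta$. Since $K\F<1$, a sufficiently small $\epsilon_1$ forces
$\alpha=\beta=0$. Thus $\eta G_j\to\eta g(N)$, and $\eta s\in\eta g(N)\,\partial|\eta u|$. As $\eta$ was
arbitrary, the assertion follows.
\end{proof}

\section{Existence theorems}\label{sec:6}

We begin with the steady problem, where the friction coefficient is unrestricted.

\begin{thm}[Steady problem]\label{thm:steady}
Suppose that $V$ contains no non-zero rigid motion. Let $g:\Gamma\times\R\to[0,\infty)$ be a
Carath\'eodory function with $g(x,r)\le g_0(x)+\F|r|$, where $g_0\in L^2(\Gamma)$ and $\F\ge0$ is
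arbitrary. Then there is a steady weak solution $(u,s,N)\in V\times L^2_\tau\times L^2(\Gamma)$ for every
$f\in L^{3/2}(\Omega)^d$.
\end{thm}

\begin{proof}
For $v\in V$ put $h(v):=f+v-v\cdot\nabla v$ and $G(v):=g(\cdot,\cM_1(v,h(v)))$. By \eqref{eq:Xstar} and
\eqref{eq:resN}, $G:V\to L^2(\Gamma)$ is continuous and bounded on bounded sets. By the assumption on
$V$, $\|\sg(\cdot)\|$ is an equivalent norm on $V$. Since $(v\cdot\nabla v,v)=0$, Brouwer's theorem
provides $u_m\in P_mV$ with $\|u_m\|_V\le c\|f\|_{L^{3/2}}$ and
\[
2(\sg(u_m),\sg(\varphi))+(u_m\cdot\nabla u_m,\varphi)+(s_m,\varphi)_\Gamma=(f,\varphi)
\qquad\text{for all }\varphi\in P_mV,
\]
where $s_m:=G(u_m)\,u_m(|u_m|^2+m^{-2})^{-1/2}$.

Along a subsequence, $u_m\rightharpoonup u$ in $V$ and $s_m\rightharpoonup s$ in $L^2_\tau$. The test
function $u_m-P_mu$ tends to zero in $L^3(\Omega)^d$ and in $L^2_\tau$. Inserting it shows that
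$u_m\to u$ in $V$. Therefore $G(u_m)\to G(u)$ and $s\in G(u)\,\partial|u|$, cf.~\eqref{eq:smooth}. The
limit satisfies \eqref{eq:res} with $\lambda=1$ and $h=h(u)$. By Proposition~\ref{prop:res},
$N:=\cM_1(u,h(u))$ satisfies \eqref{eq:Nid}.
\end{proof}

\begin{rmk}
The assumption on $V$ cannot be dropped. For a rigid motion $0\ne\varphi\in V$, the steady form of
\eqref{eq:weak} reads $(s,\varphi)_\Gamma=(f,\varphi)$. This is impossible if $g$ is bounded and
$(f,\varphi)$ is large.
\end{rmk}

The unsteady problem needs no such assumption.

\begin{thm}[Main theorem]\label{thm:main}
Let $\Omega\subseteq\R^d$, $d\in\{2,3\}$, be a bounded $C^\infty$ domain, and let $g$ satisfy (G.1) and
(G.2) with $\F K_\Omega<1$. Then, for all $u_0\in H$ and $f\in L^2(I,L^{3/2}(\Omega)^d)$, the problem
\eqref{eq:model}, \eqref{eq:law} has a weak solution $(u,s,N)$ such that, for every $t\in\overline I$,
\begin{equation}\label{eq:energy}
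\frac12\|u(t)\|^2+\int_0^t\Big(2\|\sg(u)\|^2+\int_\Gamma g(N)|u|\Big)\le\frac12\|u_0\|^2+\int_0^t(f,u).
\end{equation}
Moreover, there is an open set $\cR\subseteq I$ with $\mathcal H^{1/2}(I\setminus\cR)=0$ such that
$u\in L^4_{\rm loc}(\cR,V)$ and $s,N\in L^2_{\rm loc}(\cR,L^2(\Gamma))$.
\end{thm}

\begin{proof}
Let $K$, $\gamma$ and $\epsilon_1$ be as in Section~\ref{sec:5}, and $\omega(t):=e^{-\gamma t}$.

\textbf{1. Approximation with delay:} Fix $m\in\mathbb N$ and let $\sigma:=T/j$, $j\in\mathbb N$. We
construct a $0$-Stokes triple $(u,s,h)$ on $I$ with
\begin{equation}\label{eq:approx}
u(0)=P_mu_0,\qquad h=f-P_mu\cdot\nabla u,\qquad s\in G\,\partial|u|,\qquad
G(t)=g(t,\cdot,N(t-\sigma)),
\end{equation}
where $N:=0$ for negative times.

Suppose that the triple is known on $(0,i\sigma)$ and that its normal stress is square integrable
there. Then $G$ is a given $L^2$ function on $(i\sigma,(i+1)\sigma)\times\Gamma$, and on this interval
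we have a problem with Tresca's law. We solve it by the Galerkin method in $P_lV$, $l\to\infty$, with
the smoothing \eqref{eq:smooth}. The energy estimate bounds the Galerkin solutions in
$L^\infty(H)\cap L^2(V)$. For fixed $m$ it also bounds $h$ in $L^2(L^{3/2})$, and hence the time
derivatives in $L^2(V^*)$. So the Galerkin solutions and their traces converge strongly in $L^2$
along a subsequence, which permits the passage to the limit. By Corollary~\ref{cor:ivp}, the normal
stress of the extended triple is square integrable on $(0,(i+1)\sigma)\times\Gamma$. After $j$ steps we
have solved \eqref{eq:approx}.

Testing with $u$ gives
\begin{equation}\label{eq:eneq}
\frac12\|u(t)\|^2+\int_0^t\big(2\|\sg(u)\|^2+(s,u)_\Gamma\big)=\frac12\|P_mu_0\|^2+\int_0^t(f,u).
\end{equation}
Since $(s,u)_\Gamma\ge0$, the inequalities of Korn and Gr\"onwall yield
\begin{equation}\label{eq:apriori}
\|u\|_{L^\infty(I,H)}+\|u\|_{L^2(I,V)}+\int_I(s,u)_\Gamma\le c,
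\end{equation}
with $c$ independent of $m$ and $\sigma$.

\textbf{2. Removal of the delay:} Since $\omega$ is decreasing,
$\|\omega s\|_{\Gamma_T}\le\|g_0\|_{\Gamma_T}+\F\|\omega N\|_{\Gamma_T}$. We insert this into
Corollary~\ref{cor:ivp} and use $K\F<1$. For fixed $m$, this bounds $s$ and $N$ in $L^2(\Gamma_T)$, and
$u$ in $L^4(I,V)\cap H^1(I,V^*)$, uniformly in $\sigma$. Let $(u_m,s_m,N_m)$ be a weak limit along a
sequence $\sigma\to0$.

By \eqref{eq:apriori}, $P_mu$ is bounded in $L^\infty(I,V)$ uniformly in $\sigma$. Thus condition (iv) of
Proposition~\ref{prop:comp} holds on all sufficiently short intervals. Consequently
$(u_m,s_m,f-P_mu_m\cdot\nabla u_m)$ is a $0$-Stokes triple on $I$ with normal stress $N_m$, and
\[
u_m(0)=P_mu_0,\qquad s_m\in g(N_m)\,\partial|u_m| .
\]
It again satisfies \eqref{eq:eneq} and \eqref{eq:apriori}.

\textbf{3. Passage to the limit $m\to\infty$:}

\textbf{3.1 Convergence of the velocities:} The solenoidal fields $\varphi\in C_0^\infty(\Omega)^d$ are
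dense in $H$, and for each of them $\frac{d}{dt}(u_m,\varphi)$ is bounded in $L^2(I)$. Hence there is
$u\in C_w(\overline I,H)\cap L^2(I,V)$ with $u(0)=u_0$ such that, along a subsequence,
\[
u_m(t)\rightharpoonup u(t)\ \text{ in }H\text{ for all }t\in\overline I,\qquad
u_m\rightharpoonup u\ \text{ in }L^2(I,V),\qquad u_m\to u\ \text{ in }L^2(I,H).
\]
The third convergence follows from the first two, because $V\hookrightarrow H$ is compact. We may also
assume that the non-negative measures $(s_m,u_m)_\Gamma\,dt$ converge weakly$^*$ to a measure
$\varkappa$ on $\overline I$. The limit $u$ satisfies \eqref{eq:weak} for all smooth solenoidal
$\varphi$ that vanish on $\Gamma$, for which the boundary term is absent.

\textbf{3.2 Short time estimate:} Let $J=(t_0,t_1)\subseteq I$ with $u_m(t_0)\in V$, and put
$L(t_1):=\|u_m\|_{L^4(J,V)}$. From Corollary~\ref{cor:ivp}, \eqref{eq:Xstar},
$|s_m|\le g_0+\F|N_m|$ and $K\F<1$ we get
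\begin{equation}\label{eq:boot}
\|s_m\|_{J\times\Gamma}+\|N_m\|_{J\times\Gamma}+L(t_1)\le c_1\big(L(t_1)^2+\varrho\big),
\end{equation}
where $c_1$ is independent of $m$ and $J$, and
\[
\varrho:=|J|^{1/4}\|u_m(t_0)\|_V+\|f\|_{L^2(J,L^{3/2})}+\|g_0\|_{J\times\Gamma}.
\]
Let $\epsilon_2:=\min\{\epsilon_1,1/(4c_1)\}$. Choose $\ell_*,c_0>0$ so small that
$c_1\varrho\le\epsilon_2/2$ whenever
\begin{equation}\label{eq:small}
|J|\le\ell_*\qquad\text{and}\qquad|J|\,\|u_m(t_0)\|_V^4\le c_0 .
\end{equation}
Under this condition, $L(t_1)\le\epsilon_2$ implies that the right-hand side of \eqref{eq:boot} is at most
$\frac34\epsilon_2$. As $L$ is continuous and $L(t_0)=0$, it follows that \eqref{eq:small} implies
\begin{equation}\label{eq:eps}
\|s_m\|_{J\times\Gamma}+\|N_m\|_{J\times\Gamma}+\|u_m\|_{L^4(J,V)}\le\epsilon_2 .
\end{equation}

\textbf{3.3 Identification of the friction law:} Set $\|v\|_V:=\infty$ for $v\notin V$, and for
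$t\in I$ define
\[
M(t):=(c_0/\ell_*)^{1/4}+\liminf_{m\to\infty}\|u_m(t)\|_V,\qquad
J(t):=\big(t,\,t+c_0M(t)^{-4}\big)\cap I,
\]
and $\cR:=\bigcup_{t\in I}J(t)$. By Fatou's lemma and \eqref{eq:apriori}, $M\in L^2(I)$.

If $M(t_0)<\infty$, then $\|u_m(t_0)\|_V\le M(t_0)$ along a subsequence that depends on $t_0$. Along it,
\eqref{eq:eps} holds on $J=J(t_0)$. We extract weak limits $s,N$ in $L^2(J\times\Gamma)$ and apply
Proposition~\ref{prop:comp} with $\sigma_j=0$. Thus $(u,s,f-u\cdot\nabla u)$ is a $0$-Stokes triple on
$J$ with normal stress $N$, and
\begin{equation}\label{eq:local}
s\in g(N)\,\partial|u|,\qquad
\|s\|_{J\times\Gamma}+\|N\|_{J\times\Gamma}+\|u\|_{L^4(J,V)}\le\epsilon_2,\qquad
\varkappa=(s,u)_\Gamma\,dt\ \text{ on }J.
\end{equation}
The traces of $V$ are dense in $L^2_\tau$, so the equation determines $s$, and then $N$, in terms of
$u$ and $f$. These functions therefore do not depend on $t_0$ or on the subsequence. They are well
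defined on $\cR$ and satisfy \eqref{eq:law} and \eqref{eq:Nid} there.

\textbf{3.4 Global integrability of the stresses:} Divide $I$ into $2^k$ intervals of length
$\ell_k:=2^{-k}T$, closed relative to $I$. Call such an interval \emph{good} if it is contained in some
$J(t_0)$, and \emph{bad} otherwise. The first interval is always bad. Let $n_k$ be the number of bad
intervals and $B_k$ their union.

If an interval other than the first is bad, then $c_0M(t_0)^{-4}\le2\ell_k$ for all $t_0$ in the interior
of its left neighbour. Hence $(n_k-1)\ell_k\le|\{M^2\ge(c_0/(2\ell_k))^{1/2}\}|$. We multiply by
$\ell_k^{-1/2}$ and sum the geometric series, which gives
\begin{equation}\label{eq:count}
\sum_{k\ge0}n_k\ell_k^{1/2}\le c\,\big(1+\|M\|_{L^2(I)}^2\big)<\infty .
\end{equation}
Since $I\setminus\cR\subseteq B_k$ for all $k$, we get $\mathcal H^{1/2}(I\setminus\cR)=0$. The maximal
good intervals cover $I$ up to a null set, and at most $2n_{k-1}$ of them have length $\ell_k$. By
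H\"older's inequality, \eqref{eq:local} and \eqref{eq:count},
\[
\int_I\big(\|s\|_\Gamma+\|N\|_\Gamma\big)\,dt\le\sum_{k\ge1}2n_{k-1}\ell_k^{1/2}\epsilon_2<\infty .
\]

\textbf{3.5 The equation across the singular times:} Let $\varphi\in V\cap C^\infty(\overline\Omega)^d$
and $\zeta\in C_0^\infty(I)$. We have to show that $\mathcal E(\zeta\varphi)=0$, where
\[
\mathcal E(\psi):=\int_I\Big(-(u,\partial_t\psi)+2(\sg(u),\sg(\psi))+(u\cdot\nabla u-f,\psi)
+(s,\psi)_\Gamma\Big)\,dt .
\]
We use Kato's boundary layer corrector \cite{Kat84}. Let $z:=\dist(\cdot,\Gamma)$ and
$\delta_k:=\ell_k^{1/2}$, and let $\chi\in C_0^\infty([0,1))$ with $\chi(0)=1$. For large $k$ put
\[
\Psi_k:=z\,\chi(z/\delta_k)\,(\varphi\otimes\nabla z-\nabla z\otimes\varphi),\qquad
\varphi_k:=\dv\Psi_k,
\]
with the divergence taken row by row. Since $\Psi_k$ is skew-symmetric, $\varphi_k$ is solenoidal. On
$\Gamma$ we have $\Psi_k=0$ and $\varphi_k=\varphi$. Moreover,
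\[
|\varphi_k|\le c,\qquad\|\nabla\varphi_k\|\le c\,\delta_k^{-1/2},\qquad
|(u,\varphi_k)|=|(\nabla u,\Psi_k)|\le c\,\delta_k^{3/2}\|u\|_V .
\]
Let $\eta_k:=\min\{1,(2-\dist(\cdot,B_k)/\ell_k)_+\}$. Then $|\eta_k'|\le1/\ell_k$, and the support $E_k$
of $\eta_k$ in $I$ has measure at most $5n_k\ell_k$. We decompose
\[
\zeta\varphi=\zeta(\varphi-\varphi_k)+\zeta(1-\eta_k)\varphi_k+\zeta\eta_k\varphi_k .
\]
The first summand vanishes on $\Gamma$, and the second has compact time support in $\cR$. By
steps~3.1 and~3.3, $\mathcal E$ vanishes on both. Therefore
\[
|\mathcal E(\zeta\varphi)|\le c\,\ell_k^{-1/4}\int_{E_k}\|u\|_V\,dt
+c\int_{E_k}\big(\|u\cdot\nabla u-f\|_{L^1(\Omega)}+\|s\|_\Gamma\big)\,dt .
\]
The first term is at most $c\,(n_k\ell_k^{1/2})^{1/2}\|u\|_{L^2(I,V)}$, which tends to zero by
\eqref{eq:count}. The second tends to zero because $|E_k|\to0$. So $\mathcal E(\zeta\varphi)=0$. By
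density, \eqref{eq:weak} holds for all $\varphi\in V$. Together with \eqref{eq:Nid}, this shows that
$(u,s,N)$ is a weak solution.

\textbf{3.6 Energy inequality:} By \eqref{eq:local} and $\varkappa\ge0$,
\[
\liminf_{m\to\infty}\int_0^t(s_m,u_m)_\Gamma\ge\varkappa\big((0,t)\cap\cR\big)
=\int_0^t\int_\Gamma g(N)|u| .
\]
Now \eqref{eq:energy} follows from \eqref{eq:eneq}, step~3.1 and the weak lower semi-continuity of
norms.
\end{proof}

\section{Application}\label{sec:7}

We return to Coulomb's law. Let $P\in L^2(I)$ be the prescribed mean normal stress, so that $P+N$ is
the actual normal stress at the wall. Let $0\le g_c\in L^2(\Gamma_T)$ be a cohesion, which may vanish.

\begin{prop}\label{prop:coulomb}
Let the slip threshold be $g_c+\F\,(P+N)_+$ or $g_c+\F\,|P+N|$.
\begin{itemize}
\item[(i)] If $g_c$ and $P$ do not depend on time and $V$ contains no non-zero rigid motion, then a
steady weak solution exists for all $\F\ge0$ and all $f\in L^{3/2}(\Omega)^d$.
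\item[(ii)] If $\F<1/K_\Omega$, then a global weak solution satisfying \eqref{eq:energy} exists for all
$u_0\in H$ and $f\in L^2(I,L^{3/2}(\Omega)^d)$. For a disc this condition is $\F<1$, and for a ball in
$\R^3$ it is $\F<1/\sqrt2$.
\end{itemize}
\end{prop}

\begin{proof}
Both thresholds satisfy (G.1) and (G.2), so Theorems~\ref{thm:steady} and~\ref{thm:main} apply. The
constant $K_\Omega$ is invariant under dilations. On the unit ball of $\R^d$, a homogeneous harmonic
polynomial $\phi$ of degree $l\ge1$ satisfies $\partial_n\phi=l\phi$ and
$\|\nabla_\Gamma\phi\|_\Gamma^2=l(l+d-2)\|\phi\|_\Gamma^2$. Different degrees are orthogonal in both
norms of \eqref{eq:rellich}. Hence $K_\Omega^2=\sup_{l\ge1}(l+d-2)/l=d-1$.
\end{proof}

\begin{rmk}
The constant $K_\Omega$ cannot be lowered in the linear estimate of $N$ by $s$. Indeed, consider
\eqref{eq:res} with $h=0$, $s=-\nabla_\Gamma\phi_\mu$ and real $\lambda\to\infty$. By \eqref{eq:resc} and
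\eqref{eq:trace}, $v\to0$ in $V$. Definition~\ref{def:N} then gives
$\langle\cN(v,s,0),\mu\rangle\to\|s\|_\Gamma\|\nabla_\Gamma\phi_\mu\|_\Gamma$. Thus the contraction
argument in $L^2$ stops at $\F K_\Omega=1$. Whether the unsteady problem is solvable for larger
friction coefficients remains open.
\end{rmk}

\end{document}
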